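\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
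\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Non-cooperative multicomponent transport]{Homogenization of multicomponent transport without cooperativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fully coupled linear parabolic systems with bounded measurable periodic coefficients, strong convection and strong reaction. Allaire and Hutridurga homogenized the weakly coupled cooperative systems of this type and left the general case open. We prove that, whatever the other coefficients, there is an open and dense set of reaction matrices for which the solution factorizes into a Bloch eigenfunction and the solution of a single scalar diffusion equation in a moving frame. No sign or symmetry condition is imposed on the reaction matrix, and the error has the optimal order $\ve$. We characterize the systems which admit such a factorization, and show by examples that not all do. The main step is the generic uniqueness, simplicity and non-degeneracy of the leading Bloch mode of a non-self-adjoint elliptic system.
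\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

When several reacting species are carried through a heterogeneous medium, one would like to describe their long time behaviour by an effective reaction rate, an effective velocity and an effective dispersion. We consider this problem for $N$ concentrations $u^\ve=(u^\ve_1,\dots,u^\ve_N)$ in a medium of period $\ve$. They solve, in the whole of $\R^d$,
\begin{equation}\label{eq:intro}
\rho^\ve\frac{\pa u^\ve}{\pa t}+\frac1\ve B^\ve_j\pa_ju^\ve-\pa_j\Big(D^\ve_{jl}\pa_lu^\ve+\frac1\ve\tilde B_j^\ve u^\ve\Big)+\frac1{\ve^2}\Pi^\ve u^\ve=0 .
\end{equation}
All coefficients are periodic $N\times N$ matrices evaluated at $x/\ve$, and repeated spatial indices are summed.

Allaire and Hutridurga \cite[Theorem 18]{AH} proved that the factorized solution two-scale converges with drift to the solution of a scalar diffusion equation. They assume that the species interact only through $\Pi$, and that $\Pi$ is irreducible and cooperative, i.e., has non-positive off-diagonal entries. This excludes cross-diffusion, as well as the linearizations of activator-inhibitor and predator-prey kinetics. Their proof divides by a positive cell eigenfunction, and general weakly coupled systems and fully coupled systems are left open in \cite[Remark 20]{AH}.

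Our main result, Theorem \ref{thm:hom}, treats both classes. Let $d\ge1$, $N\ge2$, and fix bounded measurable $\rho,D,B,\tilde B$, with $\rho$ and $D$ coercive. Then, for $\Pi$ in an open and dense subset of $L^\infty$,
\begin{equation}\label{eq:rep}
u^\ve(t,x)=c_*\re\Big[e^{-\lambda t/\ve^2}\vp\Big(\frac x\ve\Big)v^\ve\Big(t,x-\frac{b^*t}\ve\Big)\Big]+\mathcal O\Big(\frac{\ve}{\sqrt t}\,e^{-t\re\lambda/\ve^2}\Big)
\end{equation}
in $L^2(\R^d)$, uniformly for $t\ge\ve^2$ and for initial data bounded in $L^2$. Here $c_*\in\{1,2\}$, $(\lambda,\vp)$ is a Bloch eigenpair, $b^*\in\R^d$, and $v^\ve$ solves a scalar diffusion equation with constant, possibly complex, coefficients which do not depend on $\ve$. The representation holds exactly when the leading Bloch mode is unique up to conjugation, simple and non-degenerate. We call such systems \emph{regular}. All systems of \cite{AH} are regular. There are irreducible two-component systems which are not, so an exceptional set of reaction matrices cannot be avoided.

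Let us compare this with earlier work. The scalar equation was homogenized in \cite{DP,AR}. More recent results for it include locally periodic coefficients \cite{HHR} and convergence rates in bounded domains \cite{Si}. The later works \cite{GM,Sa} on systems keep the cooperative structure. For systems with a self-adjoint cell operator, Allaire, Capdeboscq, Piatnitski, Siess and Vanninathan \cite{ACPSV} obtained a scalar limit by \emph{assuming} a spectral condition of the same kind as regularity. Passing from such a condition to an error estimate is a standard use of Bloch waves, as in \cite{Zh,Su}, and we claim no novelty for that technique.

The new point is that regularity is generic. Its self-adjoint scalar analogue is the spectral edge conjecture \cite[Conjecture 5.25]{Ku}. Klopp and Ralston \cite{KR} proved generic simplicity of the edges for Schr\"odinger operators, and perturbations of the principal part were treated in \cite{ST}. Tao and Yang \cite{TY} recently proved that the edges of $-\Delta+V$ are generically attained at finitely many non-degenerate points. As in such perturbation arguments, we start from the first variation of an eigenvalue with respect to the potential. Here, however, there is no min-max principle, Jordan blocks occur, and only the real part of the eigenvalue is minimized. Moreover, with measurable coefficients the eigenfunctions may be discontinuous and unique continuation may fail \cite{Fi}.

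We show that a persistent failure of regularity produces two matrices $\Psi,\Phi$, made of at most four Bloch solutions and four adjoint solutions, such that $\Psi(y)\Phi(y)=0$ for an open set of reaction matrices. We differentiate this identity in $\Pi$ and compute the principal symbol of the resulting operator. Apart from one case in dimension one, which is treated separately, this forces the kernel of $\Psi(y)$ to be independent of $y$. That contradicts the linear independence of the solutions.

The paper is arranged as follows. Section \ref{sec:model} lists the hypotheses. Section \ref{sec:spec} defines regularity and verifies it in the cooperative case. The symbols are computed in Section \ref{sec:symb}, and used in Section \ref{sec:rig} to study the identity $\Psi\Phi=0$. Generic regularity is proved in Section \ref{sec:gen}. Theorem \ref{thm:hom} is stated and proved in Section \ref{sec:hom}. Section \ref{sec:ex} contains the examples which show that it is sharp.

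\section{The model}\label{sec:model}

Let $Y=]0,1[^d$. The subscript $\#$ denotes $Y$-periodicity, and $\dagger$ the conjugate transpose. We consider \eqref{eq:intro} with $u^\ve(0,\cdot)=u^{in}\in L^2(\R^d;\R^N)$. Our only assumptions are
\begin{gather}
\rho,\ D_{jl},\ B_j,\ \tilde B_j,\ \Pi\in L^\infty_\#(Y;\R^{N\times N}),\label{eq:ass1}\\
\rho=\rho^T\ge c_0I,\qquad D_{jl}\zeta_l\cdot\zeta_j\ge c_0\sum_j|\zeta_j|^2\quad\text{for all }\zeta_1,\dots,\zeta_d\in\R^N,\label{eq:ass2}
\end{gather}
with $c_0>0$. In the variables $(\tau,y)=(t/\ve^2,x/\ve)$ the system reads $\rho\pa_\tau u+Lu=0$, where
\[
Lu=-\pa_j(D_{jl}\pa_lu+\tilde B_ju)+B_j\pa_ju+\Pi u .
\]
By G\aa rding's inequality, $-\rho^{-1}L$ generates an analytic semigroup in $L^2$, so the Cauchy problem is well posed. We let the transposed operator act on row vectors, and write
\[
wL=-\pa_l(\pa_jw\,D_{jl}+wB_l)+\pa_jw\,\tilde B_j+w\Pi .
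\]
It belongs to the same class as $L$. Finally, for $\xi\in\R^d\setminus\{0\}$ we set
\[
a(y,\xi)=D_{jl}(y)\xi_j\xi_l,\qquad g=a^{-1},\qquad g_l=\frac{\pa g}{\pa\xi_l}.
\]
The matrix $g$ is even and homogeneous of degree $-2$ in $\xi$, and its Hermitian part is positive definite.

\begin{remark}
The model of \cite{AH} is the case where $\tilde B=0$, the matrices $\rho,D_{jl},B_j$ are diagonal, and $\Pi$ is cooperative and irreducible. There each species $\alpha$ has a symmetric diffusion tensor $D_\alpha$ and a velocity with bounded divergence.
\end{remark}

We shall perturb $\Pi$ by elements $W$ of the separable Banach space
\[
X=C_\#(Y;\R^{N\times N}).
\]
``Analytic'' means real analytic, and $\dot F[H]$ is the derivative of $F(W)$ in the direction $H\in X$.

\section{Spectral Cell Problems}\label{sec:spec}

For $k\in\BB=\R^d/2\pi\Z^d$ let $L^2_k=e^{ik\cdot y}L^2_\#$ and $H^1_k=e^{ik\cdot y}H^1_\#$. Let $\cA(k)$ be the realization of $\rho^{-1}L$ in $L^2_k$. These operators have compact resolvent and are sectorial, uniformly in $k$. A \emph{mode} is a pair $(k,\lambda)$ for which the problems
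\begin{equation}\label{eq:scp}
L\vp=\lambda\rho\vp,\quad\vp\in H^1_k,\qquad\qquad\vp^*L=\lambda\vp^*\rho,\quad\vp^*\in H^1_{-k},
\end{equation}
have non-zero solutions. Since the coefficients are real, the \emph{conjugate} $(-k,\bar\lambda)$ is also a mode. A mode is \emph{real} if it equals its conjugate. Let $\mu$ be the infimum of $\re\lambda$ over all modes, and call a mode \emph{critical} if $\re\lambda=\mu$. The modes with $\re\lambda\le C$ form a compact set, so critical modes exist as soon as modes do.

We recall the local reduction given by analytic perturbation theory \cite[Chapter VII]{Ka}. Let $(k_0,\lambda_0)$ be a mode of $L+W_0$ of algebraic multiplicity $n$. For $(k,W)$ near $(k_0,W_0)$ there are matrices $\Psi,\Phi,M$, of sizes $N\times n$, $n\times N$ and $n\times n$, such that
\begin{equation}\label{eq:red}
(L+W)\Psi=\rho\Psi M,\qquad\Phi(L+W)=M\Phi\rho,\qquad\int_Y\Phi\rho\Psi\dd y=I .
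\end{equation}
The matrix $M$ and the functions $e^{-ik\cdot y}\Psi,\ e^{ik\cdot y}\Phi\in H^1_\#$ are analytic in $(k,W)$. The eigenvalues near $\lambda_0$, with their Jordan structure, are those of $M$. Differentiating \eqref{eq:red} at fixed $k$ gives
\begin{equation}\label{eq:FH}
\dot M[H]=\Gamma(H)+\Big[M,\int_Y\Phi\rho\dot\Psi[H]\dd y\Big],\qquad\Gamma(H)=\int_Y\Phi H\Psi\dd y .
\end{equation}
When $n=1$ we write $\lambda(k,W),\vp,\vp^*$ for $M,\Psi,\Phi$, and \eqref{eq:FH} becomes
\begin{equation}\label{eq:FH1}
\dot\lambda[H]=\int_Y\tr(H\cP)\dd y,\qquad\cP=\vp\vp^*\in L^1_\#(Y;\CC^{N\times N}).
\end{equation}

\begin{definition}\label{def:reg}
The operator $L$ is \emph{regular} if it has, up to conjugation, exactly one critical mode $(\theta,\lambda)$, this mode is algebraically simple, and the Hessian of $k\mapsto\re\lambda(k)$ at $\theta$ is positive definite.
\end{definition}

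\begin{lemma}\label{lem:open}
Regularity is preserved by small $L^\infty$ perturbations of the coefficients.
\end{lemma}

\begin{proof}
Modes persist under perturbation, limits of modes are modes, and the modes with $\re\lambda\le\mu+1$ remain in a compact set. Hence the critical modes of a nearby operator are close to those of $L$. They lie on the continuation of the simple branch through $(\theta,\lambda)$, or on its conjugate. The real part of this branch keeps a positive definite Hessian on a fixed ball around $\theta$, so it has only one minimum point there.
\end{proof}

\begin{proposition}\label{prop:coop}
The cooperative systems of \cite{AH} are regular, with $\theta=0$.
\end{proposition}

\begin{proof}
By \cite[Proposition 5]{AH} there is a real mode $(0,\lambda)$ whose eigenfunctions $\vp,\vp^*$ have positive components. The principal part being diagonal, the De Giorgi--Moser estimates show that all Bloch eigenfunctions are bounded and that $\vp_\alpha,\vp^*_\alpha$ are bounded away from zero. Let $u$ be an eigenfunction for a mode $(k,z)$, and put $v_\alpha=u_\alpha/\vp_\alpha\in H^1_k$. The energy computation of \cite[Lemmas 7 and 10]{AH}, performed on $Y$, gives
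\begin{multline*}
(\re z-\lambda)\sum_\alpha\int_Y\rho_\alpha\vp_\alpha\vp^*_\alpha|v_\alpha|^2\\
=\sum_\alpha\int_Y\vp_\alpha\vp_\alpha^*D_\alpha\nabla v_\alpha\cdot\nabla\bar v_\alpha-\frac12\sum_{\alpha\ne\beta}\int_Y\Pi_{\alpha\beta}\vp^*_\alpha\vp_\beta|v_\alpha-v_\beta|^2 .
\end{multline*}
Therefore $\re z\ge\lambda+c\operatorname{dist}(k,2\pi\Z^d)^2$. If $\re z=\lambda$, then by irreducibility all the $v_\alpha$ equal one constant. So $(0,\lambda)$ is the only critical mode and it is geometrically simple. It is algebraically simple because $\int_Y\vp^*\rho\vp>0$. The lower bound on $\re z$ gives the positivity of the Hessian.
\end{proof}

\section{Symbols of the First Variation}\label{sec:symb}

The derivative of an eigenfunction with respect to $W$ is a linear operator acting on $H$. It is not pseudodifferential, since the coefficients are rough, but it still has a principal symbol. We define the latter through the perturbation theory of Birman and Solomyak.

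Let $T$ be a compact operator between spaces of vector-valued $L^2_\#$ functions, with singular values $s_n(T)$. For an integer $p\ge1$ put
\[
|T|_p=\limsup_{n\to\infty}n^{p/d}s_n(T).
\]
Ky Fan's inequalities \cite{Sim} give $|T+T'|_p\le C(|T|_p+|T'|_p)$ and $|TT'|_{p+p'}\le C|T|_p|T'|_{p'}$. We use the following Weyl law \cite{BS}, of which a proof is also given in \cite{Po}. If $T$ is a classical matrix pseudodifferential operator of order $-p$ on the torus, with principal symbol $\sigma$, then
\begin{equation}\label{eq:weyl}
|T|_p=\Big(\frac1{d(2\pi)^d}\int_{Y\times\mathbb S^{d-1}}\tr|\sigma|^{d/p}\Big)^{p/d}.
\end{equation}

Let $\cS^p$ be the set of operators $T$ such that $|T-T_\nu|_p\to0$ for some sequence $T_\nu$ of such pseudodifferential operators. By \eqref{eq:weyl} their symbols converge in $L^{d/p}(Y\times\mathbb S^{d-1})$ to a limit $\sigma(T)$ which depends only on $T$, and $|T|_p$ is comparable to $\|\sigma(T)\|_{L^{d/p}}$. We extend $\sigma(T)$ by homogeneity of degree $-p$. The class $\cS^p$ is closed for $|\cdot|_p$. Operators of finite rank, and operators with $|T|_{p+1}<\infty$, belong to $\cS^p$ with symbol zero. A smooth homogeneous Fourier multiplier of degree $-p'\le0$ maps $\cS^p$ into $\cS^{p+p'}$, and the symbols multiply. Finally, $\cS^0$ denotes the sums of a compact operator and a multiplication by a bounded matrix, this matrix being the symbol.

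\begin{lemma}\label{lem:calc}
{\rm(i)} If $T\in\cS^p$, $p\ge1$, and $F\in L^\infty_\#$ is a matrix, then $FT,TF\in\cS^p$, with symbols $F\sigma(T)$ and $\sigma(T)F$.

{\rm(ii)} Let $z:L^2_\#\to H^1_\#$ be a bounded operator such that
\[
-\pa_j(D_{jl}\pa_lz)=f+\pa_jh_j,\qquad f\in\cS^p,\quad h_j\in\cS^{p+1},\quad p\ge0 .
\]
Then $z\in\cS^{p+2}$ and $\pa_jz\in\cS^{p+1}$, with
\[
\sigma(z)=g\big(\sigma(f)+i\xi_j\sigma(h_j)\big),\qquad\sigma(\pa_jz)=i\xi_j\sigma(z).
\]
\end{lemma}

\begin{proof}
(i) By mollifying $F$ and taking adjoints, it suffices to show that $|F_\nu(1-\Delta)^{-p/2}|_p\to0$ if $F_\nu$ is bounded in $L^\infty$ and tends to zero in $L^2$. Let $R=n^{1/d}$ and let $\eta>0$ be small. The frequencies below $\eta R$ contribute an operator of rank at most $n/2$. Those above $R/\eta$ contribute an operator of norm at most $C\eta^pR^{-p}$. The remaining ones contribute an operator of Hilbert--Schmidt norm at most $C_\eta\|F_\nu\|_{L^2}R^{d/2-p}$. Hence
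\[
|F_\nu(1-\Delta)^{-p/2}|_p\le C\eta^p+C_\eta\|F_\nu\|_{L^2},
\]
which proves the claim.

(ii) The equation shows that $f$ takes values in functions of mean zero. Replacing $h_j$ by $h_j+\pa_j\Delta^{-1}f$, we may assume $f=0$. Choose pseudodifferential operators $z_\nu$ of order $-p-2$ whose symbols converge to $ig\xi_j\sigma(h_j)$ in $L^{d/(p+1)}$. By (i),
\[
R_\nu=(-\Delta)^{-1/2}\pa_j(D_{jl}\pa_lz_\nu+h_j)
\]
belongs to $\cS^{p+1}$, and $|R_\nu|_{p+1}\to0$ because its symbol tends to zero. Coercivity gives $\|\nabla(z-z_\nu)w\|\le C\|R_\nu w\|$ for every $w$. Thus $|\nabla z-\nabla z_\nu|_{p+1}\to0$, which is the assertion on $\nabla z$. The assertion on $z$ follows, since $z-\Delta^{-1}\dv\nabla z$ has finite rank.
\end{proof}

The next definition covers eigenfunctions together with their derivatives in $k$.

\begin{definition}\label{def:fam}
A \emph{Bloch family} of size $m$ on an open ball $O\subset X$ is a family of matrices $\Psi_W(y)=\hat\Psi_W(y)e^{y\cdot K(W)}$, $W\in O$, such that
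\[
(L+W)\Psi_W=\rho\Psi_W\Lambda(W).
\]
Here $K_1,\dots,K_d,\Lambda$ are commuting complex $m\times m$ matrices, and they and $\hat\Psi_W\in H^1_\#(Y;\CC^{N\times m})$ are analytic in $W$. We require the $m$ columns of $\Psi_W$ to be linearly independent as functions on $\R^d$.
\end{definition}

Linear independence is not used in the rest of this section. Fix $W\in O$ and drop it from the notation. The operator
\[
\cL\hat u=\big((L+W)u-\rho u\Lambda\big)e^{-y\cdot K},\qquad u=\hat ue^{y\cdot K},
\]
has periodic coefficients and satisfies G\aa rding's inequality. It is thus Fredholm from $H^1_\#$ to $H^{-1}_\#$. Let $\cG$ be an inverse modulo operators of finite rank. There is a closed subspace $X_W\subset X$ of finite codimension such that, for $H\in X_W$,
\begin{equation}\label{eq:var}
\dot K[H]=0,\qquad\dot\Lambda[H]=0,\qquad\cL\dot{\hat\Psi}[H]=-H\hat\Psi,\qquad\dot{\hat\Psi}[H]=-\cG(H\hat\Psi).
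\end{equation}
Indeed, the first two conditions are finitely many and imply the third, and the last one then requires only finitely many more.

Let $Y'$ be a translate of $Y$, and $E\subset Y'$ a compact set on which $\Psi$ and $\nabla\Psi$ are bounded. We identify functions compactly supported in $Y'$ with their periodic extensions, and define
\begin{equation}\label{eq:u}
u(H)=-\cG(1_EH\hat\Psi)e^{y\cdot K},\qquad H\in L^2_\#(Y;\CC^{N\times N}).
\end{equation}

\begin{lemma}\label{lem:symb}
{\rm(i)} If $\phi\in C^\infty_c(Y')$ equals $1$ on $E$, then $\phi u\in\cS^2$ and $\phi\pa_ju\in\cS^1$, with symbols $\sigma_0$ and $i\xi_j\sigma_0$, where $\sigma_0H=-1_E\,gH\Psi$.

{\rm(ii)} Let $\Theta$ be a Lipschitz matrix, compactly supported in $Y'$, with $\Psi\Theta=0$ on $E$. Put $J_l=1_E(\pa_l\Psi)\Theta$. Then $u\Theta\in\cS^3$ and $(\pa_ju)\Theta\in\cS^2$, with
\[
\sigma(u\Theta)H=ig_lHJ_l,\qquad\sigma\big((\pa_ju)\Theta\big)H=-\xi_jg_lHJ_l-gHJ_j .
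\]
\end{lemma}

\begin{proof}
The embeddings $L^2_\#\subset H^{-1}_\#$ and $H^1_\#\subset L^2_\#$ have singular values $\mathcal O(n^{-1/d})$. Hence $|\nabla u|_1$ and $|u|_2$, computed on $Y'$, are finite. For any Lipschitz $\Theta$ compactly supported in $Y'$ we have $-\pa_j(D_{jl}\pa_l(u\Theta))=f+\pa_jh_j$, where, up to operators of finite rank,
\begin{align*}
f&=\big(-1_EH\Psi+\rho u\Lambda-(\Pi+W)u-B_j\pa_ju\big)\Theta-(D_{jl}\pa_lu+\tilde B_ju)\pa_j\Theta,\\
h_j&=\tilde B_ju\Theta-D_{jl}u\,\pa_l\Theta .
\end{align*}
Taking $\Theta=\phi I$ and $p=0$ in Lemma \ref{lem:calc} proves (i).

In (ii) the term $1_EH\Psi\Theta$ vanishes, and so does $\sigma_0\Theta$. By (i), $f\in\cS^1$ and $h_j\in\cS^2$, with symbols $-i\xi_lD_{jl}\sigma_0\pa_j\Theta$ and $-D_{jl}\sigma_0\pa_l\Theta$. Now $\Psi\pa_l\Theta=-J_l$ almost everywhere on $E$, and $g_l=-g(\pa a/\pa\xi_l)g$. Lemma \ref{lem:calc} with $p=1$ gives
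\[
\sigma(u\Theta)H=-ig\frac{\pa a}{\pa\xi_l}(\sigma_0H)\pa_l\Theta=ig_lHJ_l .
\]
The second formula follows from $(\pa_ju)\Theta=\pa_j(u\Theta)-u\pa_j\Theta$.
\end{proof}

\section{Rigidity Principle}\label{sec:rig}

We begin with a substitute for unique continuation, which uses the dependence on $W$. A semicolon denotes vertical stacking of matrices.

\begin{lemma}\label{lem:rank}
Let $\Psi$ be a Bloch family of size $m$. After replacing $O$ by a smaller ball, there are an integer $q\ge1$ and a set $\Omega$, equal to $\R^d$ if $d\ge2$ and to an open interval if $d=1$, with the following properties.

{\rm(i)} For every $W$ we have $\rk\Psi_W\le q$ almost everywhere in $\Omega$. Equality holds almost everywhere in $\Omega$ for a residual set of $W$.

{\rm(ii)} If, for a dense set of $W$,
\begin{equation}\label{eq:flat}
\rk(\Psi_W;\pa_1\Psi_W;\dots;\pa_d\Psi_W)\le q\quad\text{almost everywhere in }\Omega,
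\end{equation}
then $q=m$.

Two families can be treated with the same $O$ and $\Omega$.
\end{lemma}

\begin{proof}
We first note a fact about functions of one variable. Let $F$ be an absolutely continuous matrix of constant rank $q$ on an interval, with $\rk(F;F')\le q$ almost everywhere. Then $\ker F$ is constant. Indeed, the orthogonal projection $\Theta$ on $\ker F$ is locally absolutely continuous and $F\Theta'=-F'\Theta=0$. So $\Theta'=\Theta\Theta'$, and $\Theta'=\Theta'\Theta$ by taking adjoints. Differentiating $\Theta^2=\Theta$ then gives $\Theta'=0$.

Let $d=1$. Then $\Psi_W(y)$ is jointly continuous, and we choose $\Omega\times O$ on which its rank (and that of a second family, if any) is a positive constant. This is possible because, as we now check, $\Psi_Wv$ cannot vanish on an interval for $v\neq0$. The vectors $v$ for which it does form a $\Lambda$-invariant space. If $v$ is an eigenvector of $\Lambda$ in this space, then $\Psi_Wv$ vanishes identically by uniqueness for ordinary differential equations, contrary to the independence of the columns. Together with the fact above, this also proves (ii).

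From now on $d\ge2$. We shrink $O$ so that, for $W,W_1\in O$, the function $s\mapsto\hat\Psi_{W+s(W_1-W)}$ is a power series in $H^1_\#$ with radius of convergence larger than $1$. A \emph{line} means a line parallel to a fixed coordinate axis. Functions in $H^1_{\rm loc}$ have representatives which are locally absolutely continuous on almost every line, and $H^1$ convergence implies locally uniform convergence of a subsequence on almost every line \cite{EG}. The above power series converge on almost every line, locally uniformly in $(s,y)\in[0,1]\times\R$.

\emph{Step 1: the maximal rank.} Let $r(y)$ be the maximum of $\rk\Psi_{W_1}(y)$ over a countable dense set of $W_1\in O$. By lower semicontinuity of the rank, $\rk\Psi_W\le r$ almost everywhere, for every $W$. For each $W_1$ and $\eta>0$, the set of $W$ such that
\[
\big|\{y\in Y:\rk\Psi_W(y)<\rk\Psi_{W_1}(y)\}\big|<\eta
\]
is open, by Fatou's lemma. It is also dense: by analyticity of the minors and Fubini's theorem, it contains almost every point of any segment ending at $W_1$. So $\rk\Psi_W=r$ almost everywhere, for a residual set of $W$. Let $\cW$ be a countable dense subset of this residual set. On lines we use the lower semicontinuous representative $r=\max_{W\in\cW}\rk\Psi_W$. For any given $W\in O$, the inequality $\rk\Psi_W\le r$ then holds at all points of almost every line.

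\emph{Step 2: two properties of the variations.} Fix $W\in\cW$. Let $\cT$ be the closed complex span in $H^1_\#$ of the $\dot{\hat\Psi}[H]$, $H\in X_W$. For each $z\in\cT$, at all points $y$ of almost every line,
\begin{equation}\label{eq:tangent}
\rk\hat\Psi(y)=r(y)\quad\Longrightarrow\quad z(y)\ker\hat\Psi(y)\subset\ran\hat\Psi(y).
\end{equation}
For $z=\dot{\hat\Psi}[H]$ this holds because the rank at $y$ cannot increase along a sequence $W+s_\nu H$, $s_\nu\to0$. The property passes to linear combinations and to $H^1$ limits.

Next, the sesquilinear form $\langle\cL\,\cdot,\cdot\rangle$ is coercive on $\cT$ up to a compact term. By the Fredholm alternative, for $w$ in a subspace of finite codimension of $H^1_\#$ there is $z\in\cT$, depending linearly on $w$, such that $\langle\cL z',w-z\rangle=0$ for all $z'\in\cT$. By \eqref{eq:var},
\[
\int_Y\tr\big(H\hat\Psi(w-z)^\dagger\big)\dd y=0\qquad\text{for }H\in X_W .
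\]
Finitely many further conditions on $w$ make this true for all $H\in X$. Then $(w-z)\hat\Psi^\dagger=0$, that is,
\begin{equation}\label{eq:free}
z(y)=w(y)\quad\text{on }(\ker\hat\Psi(y))^\perp .
\end{equation}
The trigonometric polynomials $w$ satisfying all these conditions form a space $\mathcal F_W$ of finite codimension in the trigonometric polynomials. It has a countable basis. So, on almost every line, \eqref{eq:tangent} and \eqref{eq:free} hold at all points, for all $W\in\cW$ and all $w\in\mathcal F_W$.

Evaluations at distinct points of the torus are linearly independent. Therefore $\{w(y):w\in\mathcal F_W\}=\CC^{N\times m}$, except for finitely many $y$ modulo $\Z^d$. As $W$ runs through $\cW$ we obtain countably many exceptional points. Since $d\ge2$, almost every line avoids them.

\emph{Step 3: proof of {\rm(i)}.} Take a line with all these properties, on which moreover $\rk\Psi_W=r$ almost everywhere for each $W\in\cW$. Suppose that $r$ is not locally constant at a point $y$ of it. Choose $W\in\cW$ with $\rk\hat\Psi_W(y)=r(y)$. On the line, the set $\{r>r(y)\}$ is open and accumulates at $y$. So there are points $y_\nu\to y$ with $\rk\hat\Psi(y_\nu)>\rk\hat\Psi(y)$. In particular $\ran\hat\Psi(y)\ne\CC^N$. Counting dimensions, we find unit vectors
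\[
v_\nu\in\ker\hat\Psi(y)\cap(\ker\hat\Psi(y_\nu))^\perp,
\]
and we may assume that $v_\nu\to v$. For $w\in\mathcal F_W$, \eqref{eq:free} gives $w(y_\nu)v_\nu=z(y_\nu)v_\nu$. Hence $w(y)v=z(y)v\in\ran\hat\Psi(y)$ by \eqref{eq:tangent}. This is absurd, since $w(y)$ is arbitrary. So $r$ is constant on almost every line, in each coordinate direction. It follows that $r$ equals a constant $q\ge1$ almost everywhere, and then at all points of almost every line.

\emph{Step 4: proof of {\rm(ii)}.} By lower semicontinuity, \eqref{eq:flat} holds for every $W$. Fix $W\in\cW$. For $W_1\in\cW$ write $\Psi_s=\Psi_{W+s(W_1-W)}$. On almost every line, $\Psi_s$ has rank at most $q$ and satisfies \eqref{eq:flat} almost everywhere, for all $W_1\in\cW$ and all rational $s\in[0,1]$.

Given a point $y_0$ of such a line, choose $W_1$ with $\rk\Psi_{W_1}(y_0)=q$. For rational $s$ close to $1$, $\Psi_s$ has rank $q$ on a fixed interval around $y_0$, so its kernel is constant there. Thus
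\[
\rk\big(\Psi_s(y);\Psi_s(y')\big)\le q
\]
for $y,y'$ in this interval. By analyticity the same is true for $s=0$. As $\Psi_W$ has rank $q$ almost everywhere, $\ker\Psi_W$ is almost everywhere constant near $y_0$, hence on the line, and hence on $\R^d$. The columns being independent, this constant kernel is trivial, and $q=m$.
\end{proof}

\begin{definition}
A \emph{null pair} of size $m$ consists of a Bloch family $\Psi$ and of matrices $\Phi_W=e^{-y\cdot K(W)}\hat\Phi_W$ with linearly independent rows, where $\hat\Phi_W\in H^1_\#(Y;\CC^{m\times N})$ is analytic in $W$, such that
\[
\Phi_W(L+W)=\Lambda(W)\Phi_W\rho,\qquad\Psi_W\Phi_W=0\quad\text{almost everywhere},
\]
for all $W\in O$.
\end{definition}

Note that $\Phi^T$ is a Bloch family for the transposed operator, so the preceding lemmas apply to it.

\begin{proposition}\label{prop:rig}
Let $N\ge2$. If there is a null pair of size $m\le4$, then $d=1$, $m=4$, and $\Lambda(W)$ is a multiple of the identity for every $W$.
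\end{proposition}

\begin{proof}
Let $u^*$ be the analogue of \eqref{eq:u} for $\Phi$. Its symbol is $H\mapsto-1_E\Phi Hg$. We choose $X_W$ so that \eqref{eq:var} holds for both families. The following observation lets us pass from identities to symbols.

\smallskip
$(*)$ \emph{Let $\mathcal R$ be a bounded complex linear map from $H^1(Y')\times H^1(Y')$ to $L^2$, with $\mathcal R(\dot\Psi[H],\dot\Phi[H])=0$ for $H\in X_W$. Then the operator $\mathcal R(u,u^*)$ has finite rank, and so has symbol zero in every $\cS^p$.}
\smallskip

To see this, omit $1_E$ from the definitions of $u$ and $u^*$. By \eqref{eq:var}, the resulting operator maps $X+iX$ into a finite-dimensional space. It is continuous for bounded almost everywhere convergence. So it maps $L^\infty_\#$, and in particular $1_EL^\infty_\#$, into the same space. This proves $(*)$.

We also recall that, up to a null set, $\R^d$ is a countable union of small compact sets $E$ on which finitely many given $H^1_{\rm loc}$ functions are Lipschitz and have bounded gradients \cite{EG}.

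Let $q,q^*$ be the integers given by Lemma \ref{lem:rank} for $\Psi$ and $\Phi^T$. Since $\Psi\Phi=0$, we have $q+q^*\le m$. So $q,q^*<m$, and \eqref{eq:flat} cannot hold for a dense set of $W$.

\emph{Step 1: $q=q^*=N=2$ and $m=4$.} Suppose that $q<N$. Take $W$ such that $\rk\Psi=q$ almost everywhere in $\Omega$, and $E\subset\Omega$ as above with $\rk\Psi=q$ on $E$. The orthogonal projection on $\ker\Psi(y)$ is Lipschitz on $E$, and we extend it to a matrix $\Theta$ as in Lemma \ref{lem:symb}. Let $\ell(y)$ be a measurable unit row vector with $\ell\Psi=0$. Since the rank cannot increase, $\ell\dot\Psi\Theta=0$ on $E$. By $(*)$ and Lemma \ref{lem:symb}, for almost every $y\in E$,
\[
\ell g_lH(\pa_l\Psi)\Theta=0\qquad\text{for all $H$ and all $\xi\ne0$}.
\]
Let $\zeta_l$ be a fixed entry of $(\pa_l\Psi)\Theta$. Choosing $H$ with one column equal to $\ell^\dagger$ and the others zero, we get $\zeta\cdot\nabla_\xi h=0$ for $h=\ell g\ell^\dagger$. The function $h$ is homogeneous of degree $-2$, and $\re h>0$.

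If $\zeta\ne0$ is a complex multiple of a real vector $\xi$, Euler's identity gives $h(\xi)=0$, a contradiction. If $\re\zeta$ and $\im\zeta$ are independent, then $h(s\re\zeta+t\im\zeta)$ is holomorphic in $s+it\neq0$. It therefore equals $c(s+it)^{-2}$, whose real part is not everywhere positive. Hence $\zeta=0$. This proves \eqref{eq:flat} for a dense set of $W$, which is impossible. So $q=N$, and likewise $q^*=N$. The claim follows from $2N\le m\le4$.

\emph{Step 2: a constraint on $J_l=(\pa_l\Psi)\Phi=-\Psi\pa_l\Phi$.} For a residual set of $W$ we now have $\ker\Psi=\ran\Phi$ almost everywhere in $\Omega$. So $J$ cannot vanish for all $W$, since this would give \eqref{eq:flat}.

For any $W$, apply $(*)$ to the identity $\dot\Psi\Phi+\Psi\dot\Phi=0$ on $E$. Use Lemma \ref{lem:symb}(ii) for both families, with Lipschitz extensions of $\Phi|_E$ and $\Psi^T|_E$. We obtain $g_lHJ_l-J_lHg_l=0$ for all $H$. Equivalently, in the exterior square of the space $\CC^{2\times2}$,
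\begin{equation}\label{eq:wedge}
g_l(y,\xi)\wedge J_l(y)=0\qquad\text{for all }\xi\ne0,
\end{equation}
for almost every $y\in\R^d$. This derivation uses neither linear independence nor any information on the ranks.

\emph{Step 3: the case $d\ge2$ is impossible.} Let $\mathcal K(y)$ be the space of all $d$-tuples $J$ satisfying \eqref{eq:wedge} at $y$. It does not depend on $W$. We claim that, for $\eta$ in a non-empty open subset of $\R^d$,
\begin{equation}\label{eq:dim}
\dim\{\eta_lJ_l:J\in\mathcal K(y)\}\le1 .
\end{equation}
It suffices to find a matrix $G(\eta)\ne0$ such that $G(\eta)\wedge\eta_lJ_l=0$ for all $J\in\mathcal K(y)$.

If $d\ge3$, then $g$ is locally integrable in $\xi$. The distribution $\pa_{\xi_l}g\wedge J_l$ is supported at the origin, odd, and homogeneous of degree $-3\ge-d$. It is therefore zero. We take for $G$ the inverse Fourier transform of $g$. It is smooth away from the origin, and it does not vanish identically there because $g$ is not a polynomial. If $d=2$, take $|\eta|=1$ and $G=\int_\R g(\eta+t\eta^\perp)\dd t$. This matrix has a positive definite Hermitian part, and $\int_\R g(s\eta+t\eta^\perp)\dd t=G/s$ for $s>0$. Integrating \eqref{eq:wedge} along $\eta+\R\eta^\perp$ gives $G\wedge\eta_lJ_l=0$. This proves \eqref{eq:dim}.

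Since $J(y)\in\mathcal K(y)$ for every $W$, the derivative $\dot J_j=(\pa_j\dot\Psi)\Phi+(\pa_j\Psi)\dot\Phi$ also takes its values in $\mathcal K(y)$. This amounts to countably many linear relations with bounded coefficients. By $(*)$ and Lemma \ref{lem:symb}, for almost every $y$ and all $H,\xi$,
\[
\big(\xi_jg_lHJ_l+gHJ_j+J_jHg\big)_{1\le j\le d}\in\mathcal K(y).
\]
Take $\eta$ as in \eqref{eq:dim} and $\xi\perp\eta$. With $U=\eta_lJ_lg^{-1}$ and $V=gH$, we see that the linear map $V\mapsto VU+UV$ on $\CC^{2\times2}$ has rank at most one. But
\[
VU+UV=(\tr U)V+(\tr V)U+\big(\tr(UV)-\tr U\tr V\big)I .
\]
If $\tr U\ne0$, its rank is at least $4-2=2$. If $\tr U=0$ and $U\ne0$, its rank is exactly $2$. So $U=0$. As $\eta$ ranges over an open set, $J=0$ for every $W$, contrary to Step 2.

\emph{Step 4: the case $d=1$.} Now $g=\xi^{-2}D^{-1}$, and \eqref{eq:wedge} says that $\Psi'\Phi=\gamma D^{-1}$ for a scalar function $\gamma$. Put
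\[
P=D\Psi'+\tilde B\Psi,\qquad Q=\Phi'D+\Phi B,\qquad F=\Psi\Lambda\Phi,\qquad S=PQ .
\]
Then $P\Phi=\gamma I=-\Psi Q$. The functions $P$ and $Q$ are absolutely continuous, with
\[
P'=B\Psi'+(\Pi+W)\Psi-\rho\Psi\Lambda,\qquad Q'=\Phi'\tilde B+\Phi(\Pi+W)-\Lambda\Phi\rho .
\]
Differentiating $P\Phi$, $\Psi Q$ and $PQ$ in $y$, we find
\begin{gather}
\gamma'I=SD^{-1}-\rho F,\qquad-\gamma'I=D^{-1}S-F\rho,\label{eq:ode1}\\
S'=BD^{-1}S+SD^{-1}\tilde B-\rho\Psi\Lambda Q-P\Lambda\Phi\rho .\label{eq:ode2}
\end{gather}
The two right hand sides in \eqref{eq:ode1} have the same trace. So $\gamma$ is independent of $y$, and $S=\rho FD=DF\rho$.

We compute the symbol of the variation of $\phi S$ in two ways, where $\phi$ is a cut-off as in Lemma \ref{lem:symb}. The identity $S=\rho FD$ gives, on $E$,
\[
-\xi^{-2}\rho\,(D^{-1}HF+FHD^{-1})D .
\]
On the other hand, the variations of $P$ and $Q$ have symbols $-i\xi^{-1}H\Psi$ and $-i\xi^{-1}\Phi H$ in $\cS^1$, while those of $\Psi,\Phi,S$ belong to $\cS^2$. Applying the Fourier multiplier $(i\xi)^{-1}$ to $(\phi\dot S)'$ and using \eqref{eq:ode2}, we get
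\[
\xi^{-2}(\rho FH+HF\rho).
\]
By $(*)$ these two expressions agree. For $H=D(y)$ this reads $-2S=2S$. So $S=0$ and $F=0$, for every $W$.

In particular $(\Psi,\Lambda\Phi)$ has all the properties of a null pair, except perhaps the independence of the rows. What precedes applies to it, and gives $P\Lambda\Phi=\gamma_1I$ with $\gamma_1$ independent of $y$. By Step 2, $\gamma\ne0$ for a non-empty open set of $W$. For such $W$ the $4\times4$ matrix $(\Psi;P)$ is invertible, because its product with $(-Q,\Phi)$ is $\gamma I$. It annihilates $(\gamma\Lambda-\gamma_1)\Phi$, which therefore vanishes. The rows of $\Phi$ being independent, $\Lambda=(\gamma_1/\gamma)I$. By analyticity, $\Lambda$ is scalar on the whole of the original ball.
\end{proof}

\section{Generic Regularity}\label{sec:gen}

A subset of $X$ is \emph{thin} if it is contained in a countable union of zero sets of analytic functions, each of them defined and not identically zero on a ball. A thin set is meagre, so its complement is dense. The following lemma is a form of the classical stratification of analytic sets.

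\begin{lemma}\label{lem:sel}
Let $F$ be an analytic map from an open subset of $\R^p\times X$ into a Banach space, and let $\Sigma\subset F^{-1}(0)$. If the projection of $\Sigma$ on $X$ is not thin, there are a point $(z_0,W_0)\in\Sigma$ and an analytic map $z(W)$, defined near $W_0$, such that $z(W_0)=z_0$ and $F(z(W),W)=0$.
\end{lemma}

\begin{proof}
We use induction on $p$. By separability we may assume that the domain is a product of balls. If $F\equiv0$, take $z$ constant. Otherwise some real scalar component $f$ of $F$ is not identically zero, and the $W$ with $f(\cdot,W)\equiv0$ form a thin set. For $p=0$ this contradicts the hypothesis. For $p\ge1$, at every point of $\Sigma$ lying over another $W$, some derivative $h=\pa_z^\alpha f$ satisfies $h=0$ and $\nabla_zh\ne0$. By the implicit function theorem, these points are covered by countably many analytic graphs, on each of which one coordinate of $z$ is a function of the others and of $W$. One of the graphs carries a part of $\Sigma$ whose projection is not thin. We apply the induction hypothesis to the restriction of $F$ to this graph.
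\end{proof}

We call $z(W)$ a \emph{section}. Countably many reductions \eqref{eq:red} cover any given set of triples $(k,\lambda,W)$, so the lemma can always be applied within one of them.

Sections produce null pairs in the following way. Let $(k(W),\lambda(W))$ be a simple mode of $L+W$ and let $e(W)\in\R^d\setminus\{0\}$, both analytic in $W$. Let $\vp_j,\vp_j^*$ be the Taylor coefficients at $s=0$ of $\vp(k+se)$ and $\vp^*(k+se)$. Let $\mathsf S$ be the matrix of order $p+1$ with ones just above the diagonal and zeros elsewhere. Then
\begin{equation}\label{eq:jets}
\begin{gathered}
\Psi=(\vp_0,\dots,\vp_p),\qquad\Phi=(\vp^*_p;\dots;\vp_0^*),\\
K_j=i(k_jI+e_j\mathsf S),\qquad\Lambda=\sum_{j=0}^p\frac{\pa_e^j\lambda}{j!}\mathsf S^j
\end{gathered}
\end{equation}
satisfy all the requirements for a null pair except $\Psi\Phi=0$. Here $\pa_e=e\cdot\nabla_k$. The functions $\vp_j$ are independent because $\vp_j$ is a polynomial of exact degree $j$ in $e\cdot y$ with coefficients in $H^1_k$, and likewise for the $\vp_j^*$. Moreover $\Psi\mathsf S^j\Phi=\pa_e^{p-j}\cP/(p-j)!$.

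We may multiply $\Phi$ on the left by an invertible polynomial in $\mathsf S$. We may also juxtapose blocks coming from distinct modes: independence is preserved, since they lie in distinct joint generalized eigenspaces of $\rho^{-1}(L+W)$ and the lattice translations. Thus a linear relation, valid for all $W$ in a ball, between the $\cP$ of distinct modes and their derivatives gives a null pair. A mode which appears with derivatives up to order $p$ contributes $p+1$ to the size. The conjugate mode has $\cP$ replaced by $\bar\cP$.

\begin{theorem}\label{thm:gen}
Assume \eqref{eq:ass1}--\eqref{eq:ass2} and $N\ge2$. The set of $W\in X$ for which $L+W$ is not regular is thin.
\end{theorem}

\begin{proof}
Each step establishes one property outside a thin set, and disregards the thin sets of the earlier steps.

\emph{Step 1: modes exist.} Let $W_\delta=\pa_j\tilde B_j^\delta-\Pi^\delta$, where the superscript denotes mollification. As $\delta\to0$, the operator $L+W_\delta:H^1_\#\to H^{-1}_\#$ converges in norm to $-\pa_jD_{jl}\pa_l+(B_j-\tilde B_j)\pa_j$, which annihilates the constants. So $L+W_\delta$ has a mode with $k=0$ for some $\delta$.

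Take any ball of $X$ containing this $W_\delta$, and a large real $z$. On this ball, the resolvent $R(W)=(\rho^{-1}(L+W)+z)^{-1}$ is analytic with values in the bounded operators from $L^2_\#$ to $H^1_\#$. Hence $\tr R(W)^p$ is analytic for each integer $p>d$. By Lidskii's trace theorem \cite{Sim} it equals $\sum(\lambda+z)^{-p}$, the sum being over the periodic eigenvalues. At $W_\delta$ these power sums do not all vanish, since their generating function has a pole. They all vanish when there is no mode. So such $W$ form a thin set.

\emph{Step 2: $\vp\vp^*\not\equiv0$ for all non-zero solutions $\vp,\vp^*$ of \eqref{eq:scp} for $L+W$.} Otherwise apply Lemma \ref{lem:sel} to the equations
\[
(M-\lambda)v=0,\qquad v^*(M-\lambda)=0,\qquad\Psi vv^*\Phi=0\ \text{ in }L^1_\#,
\]
with unknowns $k$, $\lambda$, a column $v\ne0$ and a row $v^*\ne0$. A section gives the null pair $(\Psi v,v^*\Phi)$ of size one, contrary to Proposition \ref{prop:rig}.

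\emph{Step 3: critical modes are algebraically simple.} Suppose that, for a set of $W$ which is not thin, there is a critical mode of multiplicity $n\ge2$ whose largest Jordan block has order $s$. We may take $n$ and $s$ fixed. Lemma \ref{lem:sel} gives a section $(k(W),\lambda(W))$ of the equation $(M-\lambda)^s=0$ passing through one of these critical modes. We work at that point, and put $Z=(M-\lambda)^{s-1}\ne0$. Differentiate the equation along the section, multiply on the left by $Z$, and use \eqref{eq:FH}. This gives
\begin{equation}\label{eq:Z}
Z\big(\Gamma(H)+\pa_eM-\dot\lambda[H]\big)Z=0,\qquad e=\dot k[H].
\end{equation}

We use criticality through the classical splitting of Jordan blocks (see \cite{MBO}). As $t\to0^+$, locally uniformly in $\zeta\ne0$,
\[
(t\zeta)^{-n}\det\big(\lambda+t\zeta-M(k\pm t^se,W)\big)\longrightarrow\det\big(I\mp\zeta^{-s}Z\pa_eM\big),
\]
because $t^s(\lambda+t\zeta-M(k,W))^{-1}\to\zeta^{-s}Z$. The left hand side has no zero with $\re\zeta<0$. By Hurwitz's theorem neither has the limit, for either sign. Thus the eigenvalues of $Z\pa_eM$ are purely imaginary if $s=1$, and are all zero if $s\ge2$.

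Let $\mathcal E=\Gamma(X)$. By duality, this real vector space is spanned by the matrices $\Phi(y)E_{\alpha\beta}\Psi(y)$, with $y$ outside a null set and $E_{\alpha\beta}$ the matrix units. These matrices have rank at most one. Also $I=\int_Y\Phi\rho\Psi\in\mathcal E$.

If $s=1$, \eqref{eq:Z} shows that all the eigenvalues of an element of $\mathcal E$ have the same real part. As $n\ge2$, this real part is zero for an element of rank at most one. So $\re\tr$ vanishes on $\mathcal E$, which contradicts $I\in\mathcal E$.

If $s\ge2$, write $Z=UV$ with $U$ injective and $V$ surjective. Then $VU=0$, and by \eqref{eq:Z} the space $V\mathcal EU$ consists of nilpotent matrices. We claim that they have a common kernel vector $v\ne0$ (compare \cite{MOR}). If the space is not zero, span it by finitely many matrices $v_if_i$ of rank one, with $v_i$ a column and $f_i$ a row. All their partial sums are nilpotent, so all principal minors of the matrix $(f_iv_j)$ vanish. The directed graph of the non-zero entries of this matrix then has no cycle, since a shortest cycle would give a non-zero principal minor. Hence some $v_j$ is annihilated by all the $f_i$, which proves the claim.

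Now $\vp=\Psi Uv$ and any row $\vp^*$ of $V\Phi$ are non-zero solutions of \eqref{eq:scp} for $L+W$. They satisfy $\vp^*E_{\alpha\beta}\vp=0$ for all $\alpha,\beta$, that is, $\vp\vp^*=0$. This contradicts Step 2.

\emph{Step 4: critical modes are non-degenerate.} The Hessian of $\re\lambda$ at a critical mode is non-negative. Suppose that it has a kernel for a set of $W$ which is not thin.

Consider first real modes. We may fix $k=\theta\in\{0,\pi\}^d$. The branch satisfies $\overline{\lambda(\theta+\kappa,W)}=\lambda(\theta-\kappa,W)$, so its Hessian at $\theta$ is real. Take a section $e(W)\ne0$ of the equation $\nabla_k^2\lambda(\theta,W)e=0$. Differentiating it in $W$, multiplying by $e$ and using \eqref{eq:FH1}, we obtain $\pa_e^2\cP=0$. This gives a null pair of size three, which is impossible.

For non-real modes, take a section $(k(W),e(W))$ of
\[
\nabla_k\re\lambda=0,\qquad(\nabla_k^2\re\lambda)e=0,\qquad e\ne0 .
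\]
On a small ball the mode stays non-real. Differentiating the first equation along the section and multiplying by $e$ gives $\re\pa_e\cP=0$. This is a null pair of size four, formed from the mode and its conjugate. By Proposition \ref{prop:rig}, $d=1$ and $\Lambda$ is scalar. By \eqref{eq:jets}, this means that $\im\lambda=0$ and $\pa_k\lambda=0$ along the section. Differentiating $\im\lambda=0$ now gives $\im\cP=0$. This is a null pair of size two, which is impossible.

\emph{Step 5: the critical mode is unique up to conjugation.} Otherwise we have two simple branches $\lambda_1,\lambda_2$ and a section $(k_1(W),k_2(W))$ of
\[
\nabla_k\re\lambda_1(k_1,W)=\nabla_k\re\lambda_2(k_2,W)=0,\qquad\re\lambda_1(k_1,W)=\re\lambda_2(k_2,W).
\]
If one of the modes is real, we keep its $k$ fixed when applying Lemma \ref{lem:sel}, so that it stays real and its $\cP$ is real. On a small ball the two modes are non-degenerate and neither equal nor conjugate, and a non-real mode stays non-real. Differentiating the last equation gives $\re\cP_1=\re\cP_2$, hence a null pair of size at most four. By Proposition \ref{prop:rig}, $d=1$, both modes are non-real, and $\im\lambda_1=0$ along the section.

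Drop the index $1$. Differentiating $\im\lambda=0$ and $\pa_k\re\lambda=0$ along the section and eliminating $\dot k$, we get
\[
\re(e\,\pa_k\cP+i\cP)=0,\qquad e=\frac{\im\pa_k\lambda}{\re\pa_k^2\lambda}.
\]
If $e\equiv0$, this gives a null pair of size two. Otherwise, on a ball where $e\ne0$, it gives a null pair of size four whose $\Lambda$ is not scalar, because $\pa_k\lambda\ne0$. Both contradict Proposition \ref{prop:rig}.
\end{proof}

\section{Homogenization Result}\label{sec:hom}

We first define the effective coefficients. Let $L$ be regular, with critical mode $(\theta,\lambda)$ and eigenfunctions normalized by $\int_Y\vp^*\rho\vp=1$. We take $\vp,\vp^*$ real if the mode is real. For a column $u\in H^1_\theta$ and a row $w\in H^1_{-\theta}$ put
\begin{align*}
\mathfrak a(u,w)&=\int_Y\Big(\pa_jw\,(D_{jl}\pa_lu+\tilde B_ju)+wB_j\pa_ju+w(\Pi-\lambda\rho)u\Big)\dd y,\\
\beta_n(u,w)&=\int_Y\Big((\pa_jw\,D_{jn}+wB_n)u-w(D_{nl}\pa_lu+\tilde B_nu)\Big)\dd y .
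\end{align*}
The drift is $b^*_n=\beta_n(\vp,\vp^*)$. By the Fredholm alternative, the cell problem
\begin{equation}\label{eq:cell}
\mathfrak a(\chi_n,w)=b_n^*\int_Yw\rho\vp\dd y-\beta_n(\vp,w)\qquad\text{for all }w\in H^1_{-\theta}
\end{equation}
has a unique solution $\chi_n\in H^1_\theta$ with $\int_Y\vp^*\rho\chi_n=0$. The dispersion matrix is the complex symmetric matrix $\cD$ defined by
\begin{equation}\label{eq:disp}
\cD\kappa\cdot\kappa=\kappa_j\kappa_l\Big(\int_Y\vp^*D_{jl}\vp\dd y-\beta_j(\chi_l,\vp^*)\Big).
\end{equation}
We set $c_*=1$ if $(\theta,\lambda)=(-\theta,\bar\lambda)$, and $c_*=2$ otherwise. Below, $\|\cdot\|$ is the norm of $L^2(\R^d)$.

\begin{theorem}\label{thm:hom}
Assume \eqref{eq:ass1}--\eqref{eq:ass2}, with $d\ge1$.

{\rm(i)} Let $N\ge2$, and fix $\rho,D,B,\tilde B$. The set of $\Pi$ for which $L$ is regular is open and dense in $L^\infty_\#(Y;\R^{N\times N})$. For every $\Pi$ it contains $\Pi+W$ for all $W\in X$ outside a thin set.

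{\rm(ii)} Let $L$ be regular. Then $b^*\in\R^d$ and $\re\cD$ is positive definite. Let $v^\ve$ be the solution, given by the heat kernel, of
\begin{equation}\label{eq:hom}
\frac{\pa v^\ve}{\pa t}-\dv(\cD\nabla v^\ve)=0,\qquad v^\ve(0,x)=\vp^*\Big(\frac x\ve\Big)\rho\Big(\frac x\ve\Big)u^{in}(x).
\end{equation}
There is a constant $C$, depending only on the coefficients, such that for all $\ve>0$, $t\ge\ve^2$ and $u^{in}\in L^2(\R^d;\R^N)$,
\begin{equation}\label{eq:est}
\Big\|u^\ve(t)-c_*\re\Big[e^{-\lambda t/\ve^2}\vp\Big(\frac\cdot\ve\Big)v^\ve\Big(t,\cdot-\frac{b^*t}\ve\Big)\Big]\Big\|\le C\frac\ve{\sqrt t}\,e^{-t\re\lambda/\ve^2}\|u^{in}\| .
\end{equation}
Moreover, there is a scalar function $w^\ve$ such that
\begin{equation}\label{eq:corr}
u^\ve=c_*\re\Big[e^{-\lambda t/\ve^2}\Big(\vp\Big(\frac x\ve\Big)w^\ve+\ve\chi_n\Big(\frac x\ve\Big)\pa_nw^\ve\Big)\Big]+e^{-t\re\lambda/\ve^2}r^\ve,
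\end{equation}
where $w^\ve$ and $\pa_nw^\ve$ are evaluated at $(t,x-b^*t/\ve)$ and, for $j=0,1,2$,
\[
\|\nabla^j(w^\ve-v^\ve)(t)\|\le\frac{C\ve}{t^{(j+1)/2}}\|u^{in}\|,\qquad\|r^\ve(t)\|+\ve\|\nabla r^\ve(t)\|\le\frac{C\ve^2}t\|u^{in}\| .
\]

{\rm(iii)} Conversely, take any $(\theta,\lambda)\in\BB\times\CC$, non-zero $\vp\in L^2_\theta$ and $\vp^*\in L^2_{-\theta}$, $b^*\in\R^d$, and a symmetric $\cD$ with $\re\cD$ positive definite, where $\vp,\vp^*,\cD$ are real if $c_*=1$. Suppose that \eqref{eq:est} holds at $t=1$ with $C\ve$ replaced by a quantity which is independent of $u^{in}$ and tends to zero with $\ve$. Then $L$ is regular, with critical mode $(\theta,\lambda)$.
\end{theorem}

\begin{remark}
By Proposition \ref{prop:coop} and Lemma \ref{lem:open}, part (ii) applies to all systems of \cite{AH} and to their small fully coupled perturbations. For the systems of \cite{AH}, the quotients $\chi_{n,\alpha}/\vp_\alpha$ solve the cell problem given there, and $b^*,\cD$ are the same coefficients. For a fixed $u^{in}$, the datum in \eqref{eq:hom} is dominated by $C|u^{in}|$ and converges weakly to $(\int_Y\vp^*\rho)u^{in}$. So $v^\ve(t)$ converges strongly in $H^1$, for $t>0$, to the homogenized solution of \cite{AH}. Thus \eqref{eq:est} and \eqref{eq:corr} are strong and quantitative forms of the two-scale limits in \cite[Theorem 18]{AH}.
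\end{remark}

\begin{remark}
The estimates are uniform in the data, which may depend on $\ve$. This matters when $\theta\ne0$. In that case only data oscillating with quasi-momentum near $\pm\theta/\ve$ excite the critical mode at order one, and $v^\ve(t)\to0$ for a fixed $u^{in}$.
\end{remark}

\begin{remark}
In (i) all entries of $\Pi$ are allowed to vary as functions of $y$. No claim is made within smaller classes, such as matrices with prescribed zero entries.
\end{remark}

The proof uses the following description of the effective coefficients.

\begin{lemma}\label{lem:taylor}
Let $L$ be regular. Near $\theta$ the critical branch has eigenfunctions $e^{i\kappa\cdot y}\vp_\kappa$, with
\begin{gather*}
\lambda(\theta+\kappa)=\lambda+ib^*\cdot\kappa+\cD\kappa\cdot\kappa+\mathcal O(|\kappa|^3),\\
\vp_\kappa=\vp+i\kappa_n\chi_n+\mathcal O(|\kappa|^2)\quad\text{in }H^1_\theta .
\end{gather*}
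In particular $b^*$ is real and $\re\cD$ is positive definite.
\end{lemma}

\begin{proof}
Normalize $\vp_\kappa$ by $\int_Y\vp^*\rho\vp_\kappa=1$. The eigenvalue equation reads
\[
\mathfrak a(\vp_\kappa,w)+i\kappa_n\beta_n(\vp_\kappa,w)+\kappa_j\kappa_l\int_YwD_{jl}\vp_\kappa=\big(\lambda(\theta+\kappa)-\lambda\big)\int_Yw\rho\vp_\kappa .
\]
The terms of first order give $b^*$ and \eqref{eq:cell}. Those of second order, with $w=\vp^*$, give \eqref{eq:disp}. The last assertion holds because $\theta$ is a non-degenerate minimum point of $\re\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Part (i) follows from Lemma \ref{lem:open} and Theorem \ref{thm:gen}.

For (ii), by scaling, it suffices to take $\ve=1$ and times $\tau\ge1$. By density we may take $f=u^{in}$ compactly supported. Recall that $\mu=\re\lambda$. The Bloch transform $f_k=\sum_{n\in\Z^d}f(\cdot+n)e^{-ik\cdot n}$ satisfies
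\[
f=(2\pi)^{-d}\int_\BB f_k\dd k,\qquad\|f\|^2=(2\pi)^{-d}\int_\BB\|f_k\|^2_{L^2(Y)}\dd k .
\]
It commutes with derivatives, and the solution satisfies $u(\tau)_k=e^{-\tau\cA(k)}f_k$.

Fix a small $\delta>0$ such that $\re\lambda(\theta+\kappa)\ge\mu+c|\kappa|^2$ for $|\kappa|\le\delta$. By compactness, there is $c'>0$ such that all modes outside the piece of branch $|\kappa|<\delta$ and its conjugate have real part at least $\mu+2c'$. Near any given $k$, shift the contour in the Dunford integral of $e^{-\tau\cA(k)}$ to a vertical line free of spectrum, with abscissa between $\mu+c'$ and $\mu+2c'$. By compactness of $\BB$, the semigroup equals the contribution of these pieces of branch, up to an operator from $L^2_k$ to $H^1_k$ of norm at most $Ce^{-(\mu+c')\tau}$. As $f$ is real, conjugate branches give conjugate contributions. Therefore, with an error bounded in $H^1(\R^d)$ by $Ce^{-(\mu+c')\tau}\|f\|$, the solution $u(\tau,y)$ equals
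\begin{equation}\label{eq:bloch}
c_*\re\Big[\frac{e^{-\lambda\tau}}{(2\pi)^d}\int_{|\kappa|<\delta}\hat w(\tau,\kappa)e^{i\kappa\cdot(y-b^*\tau)}\vp_\kappa(y)\dd\kappa\Big].
\end{equation}
Here $w$ is defined by its Fourier transform
\[
\hat w(\tau,\kappa)=1_{|\kappa|<\delta}\;e^{-\tau(\lambda(\theta+\kappa)-\lambda-ib^*\cdot\kappa)}\int_Ye^{-i\kappa\cdot y}\vp^*_\kappa\rho f_{\theta+\kappa}\dd y,
\]
and $e^{-i\kappa\cdot y}\vp_\kappa^*$ is the normalized adjoint eigenfunction, so that $\vp^*_\kappa=\vp^*+\mathcal O(|\kappa|)$.

Put $\gamma(\kappa)=\|f_{\theta+\kappa}\|_{L^2(Y)}$. This function is periodic, and its $L^2$ norm on a period is $(2\pi)^{d/2}\|f\|$. We have $|\kappa|^2|\hat w|\le C\gamma/\tau$. By Lemma \ref{lem:taylor} and Parseval's identity, replacing $\vp_\kappa$ by $\vp+i\kappa_n\chi_n$ in \eqref{eq:bloch} costs at most $C\tau^{-1}e^{-\mu\tau}\|f\|$ in $H^1(\R^d)$. This is \eqref{eq:corr}, with the bound on the remainder.

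The solution of \eqref{eq:hom} has, for all $\kappa\in\R^d$, the Fourier transform
\[
\hat v(\tau,\kappa)=e^{-\tau\cD\kappa\cdot\kappa}\int_Ye^{-i\kappa\cdot y}\vp^*\rho f_{\theta+\kappa}\dd y .
\]
By Lemma \ref{lem:taylor} when $|\kappa|<\delta$, and directly otherwise,
\begin{equation}\label{eq:wv}
|\hat w-\hat v|\le C(|\kappa|+\tau|\kappa|^3)e^{-c\tau|\kappa|^2}\gamma(\kappa)\le C\tau^{-1/2}e^{-c\tau|\kappa|^2/2}\gamma(\kappa).
\end{equation}
The bounds on $\nabla^j(w-v)$ follow. If $\psi\in L^2_\theta$ and the Fourier transform of $h$ is supported in one cell of the lattice $2\pi\Z^d$, Parseval's identity for the Bloch transform gives $\|\psi h\|=\|\psi\|_{L^2(Y)}\|h\|$. Summing over the cells and using \eqref{eq:wv}, we obtain
\[
\|\vp\,(w-v)(\tau,\cdot-b^*\tau)\|+\|\chi_n\pa_nw(\tau,\cdot-b^*\tau)\|\le C\tau^{-1/2}\|f\| .
\]
This proves \eqref{eq:est}.

For (iii), put $\mu_0=\re\lambda$ and $\omega=\im\lambda$. Let $T(\tau)$ be the complex linear map $f\mapsto e^{-i\omega\tau}\vp\,v(\tau,\cdot-b^*\tau)$. It commutes with the lattice translations. Its Bloch fibre at $k$ is
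\[
T_k(\tau)h=e^{-i\omega\tau}\sum_{\kappa\in k-\theta+2\pi\Z^d}e^{-\tau(ib^*\cdot\kappa+\cD\kappa\cdot\kappa)}e^{i\kappa\cdot y}\vp\int_Ye^{-i\kappa\cdot y'}\vp^*\rho h\dd y',
\]
which is norm continuous in $k$. Let $T'=T$ if $c_*=1$, and $T'=T+\bar T$ otherwise. With $\tau=\ve^{-2}$, the hypothesis gives
\begin{equation}\label{eq:conv}
\sup_{k}\big\|e^{-\tau(\cA(k)-\mu_0)}-T'_k(\tau)\big\|\longrightarrow0\qquad\text{as }\tau\to\infty .
\end{equation}
If $k\ne\pm\theta$, then $T'_k\to0$, so all eigenvalues of $\cA(k)$ have real part larger than $\mu_0$.

At $k=\theta$, the semigroup in \eqref{eq:conv} equals $e^{-i\omega\tau}P+o(1)$, where $Ph=\vp\int_Y\vp^*\rho h$. There is an additional term $e^{i\omega\tau}\bar P$ if $\theta=-\theta$ and $\omega\ne0$. The semigroup is compact and bounded. So no eigenvalue of $\cA(\theta)$ has real part below $\mu_0$, those of the form $\mu_0+i\omega_j$ are semisimple, and the semigroup equals $\sum_je^{-i\omega_j\tau}P_j+o(1)$ with their Riesz projections $P_j$. Comparing frequencies, we see that $(\theta,\lambda)$ and its conjugate are the only critical modes, and that the Riesz projection of $\lambda$ is $P$, which has rank one.

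Finally, apply \eqref{eq:conv} to the eigenfunction of this simple branch at $k=\theta+\xi/\sqrt\tau$, and take norms. We obtain
\[
\tau\big(\re\lambda(\theta+\xi/\sqrt\tau)-\mu_0\big)\longrightarrow\re\cD\xi\cdot\xi\qquad\text{for every }\xi\in\R^d .
\]
So the Hessian of $\re\lambda$ at $\theta$ is $2\re\cD$, and $L$ is regular.
\end{proof}

\section{Two-component Examples}\label{sec:ex}

The limits of Theorem \ref{thm:hom} already appear for weakly coupled systems with $N=2$, $\rho=I$, $\tilde B=0$ and constant coefficients. The modes are then the pairs $(\xi\bmod2\pi\Z^d,\lambda)$, where $\xi\in\R^d$ and $\lambda$ is an eigenvalue of $a(\xi)+i\xi_jB_j+\Pi$.

\emph{Exceptional matrices exist.} Take diffusivities $1$ and $2$, no convection, and one of the irreducible matrices
\[
\Pi_1=\begin{pmatrix}-1&1\\-2&2\end{pmatrix},\qquad\Pi_2=\begin{pmatrix}-5&4\\-8&6\end{pmatrix}.
\]
In both cases $a(\xi)+\Pi$ has trace $3|\xi|^2+1$. Its determinant is $2|\xi|^4$ for $\Pi_1$, and $2(|\xi|^2-1)^2$ for $\Pi_2$. So $\mu=0$. For $\Pi_1$ the critical branch is $2|k|^4+\mathcal O(|k|^6)$, which is degenerate in every dimension. For $\Pi_2$ the critical modes fill the sphere $|k|=1$, as at a Turing threshold, so uniqueness fails when $d\ge2$. By Theorem \ref{thm:hom}(iii), no representation of the form \eqref{eq:rep} holds in these cases.

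\emph{Complex Bloch modes occur on an open set.} Take unit diffusivities, $B_1=\operatorname{diag}(1,-1)$, $B_j=0$ for $j\ge2$, and
\[
\Pi_3=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\]
The eigenvalues are $|\xi|^2\pm(2i\xi_1-\xi_1^2)^{1/2}$. The real part of the square root is at most $1$ in absolute value, and is of order $|\xi_1|^{1/2}$ near zero. Hence $\mu<0$, and every critical mode has $0<|k|<1$, $k_1\neq0$ and $\lambda\notin\R$. This persists for nearby matrices. By Theorem \ref{thm:hom}(i), there is a non-empty open set of $\Pi$ for which \eqref{eq:rep} holds with $\lambda\notin\R$ and $\theta\notin\{0,\pi\}^d$. Real periodic cell eigenfunctions are therefore not enough, even generically.

\emph{The rate is optimal.} Keep the same diffusion and convection, and take the cooperative matrix
\[
\Pi_4=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
Then $\lambda=0$, $b^*=0$, $\vp=(1,1)^T$, $\chi_1=(-\frac12,\frac12)^T$, and $\chi_n=0$ for $n\ge2$. The approximation in \eqref{eq:est} has equal components, whereas \eqref{eq:corr} gives
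\[
u_2^\ve-u_1^\ve=\ve\,\pa_1v^\ve+\mathcal O(\ve^2/t)\|u^{in}\| .
\]
For $u^{in}=\vp\,e^{-|x|^2/t}$, the norm of $\ve\pa_1v^\ve(t)$ is a fixed positive multiple of $\ve t^{-1/2}\|u^{in}\|$. So the factor $\ve/\sqrt t$ in \eqref{eq:est} cannot be improved.

\end{document}
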